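\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand\cald{\mathcal{D}}

\theoremstyle{plain}
\newtheorem{para}{}[section]
\newtheorem{theorem}[para]{Theorem}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{conjecture}[para]{Conjecture}
\newtheorem*{sharpthm}{Theorem \ref{sharp}}
\newtheorem*{generalthm}{Theorem \ref{general}}

\theoremstyle{definition}
\newtheorem{question}[para]{Question}
\newtheorem{definition}[para]{Definition}
\newtheorem{example}[para]{Example}

\begin{document}

\title{Bounds for the density of $2$-saturated disk packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A packing is $2$-saturated if none of its disks can be replaced by two. G.~Fejes T\'oth, G.~Kuperberg and W.~Kuperberg conjectured that such a packing of the plane by equal disks has density at least $\pi(3-\sqrt5)/\sqrt{27}=0.4618\ldots$. We prove this sharp bound for every packing, periodic or not, in which the disks of doubled radius cover no point four times. Without that hypothesis we prove a lower bound of $0.3979$.
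\end{abstract}

\maketitle

Throughout this paper a \emph{packing} is a non-empty collection of disjoint open disks of diameter $1$ in the Euclidean plane. We identify it with its set $X$ of centers, so distinct points of $X$ are at distance at least $1$. Writing $B_R$ for the disk of radius $R$ about the origin, the \emph{lower density} of the packing is
\[ \liminf_{R\to\infty}\ \frac{\pi}{4}\cdot\frac{\#(X\cap B_R)}{\pi R^2}. \]
Following G.~Fejes T\'oth, G.~Kuperberg and W.~Kuperberg \cite{FKK}, we call a packing \emph{$k$-saturated} if for no $j<k$ can $j$ of its disks be deleted and $j+1$ inserted so as to produce another packing. The results here address the first open case of the following question, which measures how far a locally optimal packing can be from a globally optimal one.

\begin{question}\label{broad}
For a given $k\in\mathbb{N}$, what is the infimal lower density of a $k$-saturated packing?
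\end{question}

A packing is $1$-saturated exactly when its \emph{doubled disks}, the open disks of radius $1$ about its centers, cover the plane. Kershner's covering theorem \cite{Kershner} therefore answers the case $k=1$: the infimum is $\pi/(6\sqrt3)=0.3022\ldots$. At the other extreme, a packing that is $k$-saturated for all $k$ is a densest packing \cite{FKK}. For $k=2$ the candidate is a triangular lattice, described in Example \ref{lattice}.

\begin{conjecture}[\cite{FKK}; see also {\cite[Ch.~2]{BMP}}]\label{conj}
Every $2$-saturated packing has lower density at least
\[ \delta_0=\frac{\pi(3-\sqrt5)}{\sqrt{27}}=0.4618\ldots. \]
\end{conjecture}

Heppes confirmed this for lattice packings \cite{Heppes}. For general packings, the best bound that I know comes from averaging. The union of two disks of radius $1$ whose centers are at distance $1$ has area $4\pi/3+\sqrt3/2$, and it contains at least two centers of any $2$-saturated packing. This gives $0.3107\ldots$.

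There is reason for caution in passing from lattices to general packings. Being $2$-saturated is a condition on the \emph{diameters} of certain regions (Lemma \ref{free}), and the regular hexagon does not have the largest area among hexagons of a given diameter \cite{Graham}. In Lenz's related problem on tiles of diameter $1$, Tolmachev recently showed that a mixture of pentagons, hexagons and heptagons beats the honeycomb \cite{Tolmachev}.

I do not prove Conjecture \ref{conj} in full. The first main result proves it under one hypothesis, which places no restriction on periodicity and does not require each center to have six neighbors. Call a center $p$ \emph{crowded} if some point of the plane lies in four doubled disks, one of which is centered at $p$.

\newcommand\Sharp{Let $X$ be a $2$-saturated packing that has only $o(R^2)$ crowded centers in $B_R$ as $R\to\infty$. Then $X$ has lower density at least $\delta_0$. In particular this holds if no point lies in four doubled disks, and under that hypothesis the bound is sharp.}
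\begin{sharpthm}\Sharp\end{sharpthm}

The conjecturally extremal lattice has no crowded centers, and this remains true if each of its centers is moved, independently of the others, by up to $1/5$. So Theorem \ref{sharp} covers a uniform neighborhood of that lattice. It does not contain Heppes' theorem, since some lattices are crowded. The second main result applies to all packings.

\newcommand\General{Every $2$-saturated packing has lower density at least
\[ \frac{3\pi}{2\,(4+\sqrt7+3\sqrt3)}=0.3979\ldots. \]}
\begin{generalthm}\General\end{generalthm}

Both proofs follow a scheme that goes back to L.~Fejes T\'oth \cite{Lagerungen}: bound a local area by an affine function of a number of sides, then average using the fact that this number has mean six. We apply it to the polygon formed by the Delaunay neighbors of a center. In Section \ref{holes} we show that for an uncrowded center this polygon satisfies a system of convex quadratic inequalities with cyclic symmetry. We also show that the signed area of the star polygon obtained by joining every \emph{second} neighbor has the same mean as the area of the polygon itself. In Section \ref{polygons} we bound the average of these two areas by finite Fourier series, a device whose use for polygons is due to Schoenberg \cite{Schoenberg}. Section \ref{sharpness} assembles the proof of Theorem \ref{sharp}, and Section \ref{crowding} treats crowded centers.

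What remains of Conjecture \ref{conj} is the following.

\begin{question}
Can a $2$-saturated packing in which a positive proportion of the centers are crowded have lower density less than $\delta_0$?
\end{question}

There is little room to spare. Square lattices are $2$-saturated down to density $\pi/(4+\sqrt7)=0.4727\ldots$, and near that density all of their centers are crowded.

\section{Stars and holes in the Delaunay triangulation}\label{holes}

For a center $p$ of a packing $X$, the \emph{free region} of $p$ is
\[ F_p=\{z\in\mathbb{R}^2 : |z-q|\geq 1 \text{ for all } q\in X-\{p\}\}. \]
It is the set of places where a disk can be centered once the disk at $p$ has been deleted. Note that $p\in F_p$.

\begin{lemma}\label{free}
A packing $X$ is $2$-saturated if and only if, for each $p\in X$, any two points of $F_p$ are at distance less than $1$. In this case every point of the plane is at distance less than $1$ from $X$.
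\end{lemma}

\begin{proof}
The disk at $p$ can be replaced by disks at $z$ and $z'$ exactly when $z,z'\in F_p$ and $|z-z'|\geq1$. If a point $z$ is at distance at least $1$ from $X$, so that a disk can be added there, then $z$ and $p$ form such a pair for any $p\in X$.
\end{proof}

For the rest of this section $X$ is a $2$-saturated packing.

We recall the standard facts on Delaunay triangulations \cite{Delaunay}. Let $Y$ be a locally finite set that meets every disk of some fixed radius, and call an open disk \emph{empty} if it misses $Y$. For each empty disk whose boundary contains at least three points of $Y$, the convex hull of these points is a \emph{Delaunay cell}. The cells form an edge-to-edge tiling of the plane. A \emph{Delaunay triangulation} of $Y$ is obtained by cutting the cells into triangles along non-crossing diagonals.

Fix a Delaunay triangulation $\cald$ of $X$. By Lemma \ref{free} each of its triangles has circumradius less than $1$. Its sides thus have length in $[1,2)$, and by the law of sines its angles exceed $\pi/6$. So the valence $n_p$ of any $p\in X$ is at most $11$. The \emph{star} of $p$ is the union of the triangles that have $p$ as a vertex. It is a simple polygon, and the cyclic sequence $L_p$ of its $n_p$ vertices, in counterclockwise order, is the \emph{link} of $p$.

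\begin{lemma}\label{hole}
For each $p\in X$ there is a Delaunay triangulation $\cald_p$ of $X-\{p\}$ that contains every triangle of $\cald$ outside the star of $p$. Its other $n_p-2$ triangles triangulate the star, and the closed circumdisk of each of these contains $p$.
\end{lemma}

\begin{proof}
A triangle of $\cald$ outside the star has an empty circumdisk, so it is spanned by vertices of a Delaunay cell of $X-\{p\}$. The sides of these triangles do not cross, and adding further diagonals of cells produces $\cald_p$. The remaining triangles fill the star, whose interior has no point of $X-\{p\}$, so there are $n_p-2$ of them.

Suppose that $p$ lay outside the closed circumdisk of one of them. This triangle would then lie in a Delaunay cell of $X$ that does not have $p$ as a vertex. That is impossible, because the star is covered by cells that do have $p$ as a vertex.
\end{proof}

Call a triangle of $\cald_p$ \emph{large} if its circumradius is at least $1$, and \emph{small} otherwise. All triangles outside the star are small. The circumcenter of a large triangle lies in $F_p$.

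\begin{definition}\label{tether}
A cyclic sequence $Q=(q_j)_{j\in\mathbb{Z}/n}$ of points in the plane, with $n\geq3$, is a \emph{tethered $n$-gon} if there are points $v_j$ such that for all $i$ and $j$,
\[ |q_j-v_j|\leq1,\qquad |q_{j+1}-v_j|\leq1,\qquad |v_i-v_j|\leq1. \]
\end{definition}

\begin{lemma}\label{witness}
If each side of a polygon is an edge of $\cald_p$ that lies between a large triangle and a small one, then the polygon is tethered. In particular, $L_p$ is tethered if $p$ is not crowded.
\end{lemma}

\begin{proof}
Let $ab$ be such an edge, and let $o$ and $o'$ be the circumcenters of its two triangles. For $q\in X-\{p\}$, the function $v\mapsto|q-v|^2-|a-v|^2$ is affine and is non-negative at $o$ and at $o'$. It is therefore non-negative on the segment $oo'$. By continuity some point $v$ of this segment has $|v-a|=|v-b|=1$, and it follows that $v\in F_p$. Choose such a point for each side. By Lemma \ref{free} these points satisfy Definition \ref{tether}.

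If a triangle of $\cald_p$ in the star is small, then by Lemma \ref{hole} its circumcenter lies in the doubled disks about $p$ and about its three vertices. So if $p$ is not crowded, every triangle in the star is large, and the first assertion applies to $L_p$.
\end{proof}

For a cyclic sequence $Q=(q_j)$ we define
\[ A_1(Q)=\frac12\sum_j\det(q_j,q_{j+1}),\qquad A_2(Q)=\frac12\sum_j\det(q_j,q_{j+2}). \]
Both are invariant under translation. If $Q$ is a simple polygon traversed counterclockwise then $A_1(Q)$ is its area. The next lemma says that $A_2$ can stand in for $A_1$ on average.

\begin{lemma}\label{means}
As $R\to\infty$, with each sum taken over $p\in X\cap B_R$,
\[ \sum(n_p-6)=O(R),\qquad \sum A_1(L_p)=3\pi R^2+O(R),\qquad \sum A_2(L_p)=3\pi R^2+O(R). \]
\end{lemma}

\begin{proof}
Only $O(R)$ vertices, edges and triangles of $\cald$ lie within any fixed distance of $\partial B_R$, and each contributes a bounded amount to the sums below. Let $N=\#(X\cap B_R)$, and let $M$ be the number of triangles contained in $B_R$. Summing angles gives $\pi M=2\pi N+O(R)$, so $\sum n_p=3M+O(R)=6N+O(R)$. These $M$ triangles have total area $\pi R^2+O(R)$, and each lies in three stars. This gives the second formula.

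For the third, write $[a,b,c]=\frac12\det(b-a,c-a)$ for signed area. If $L_p=(q_j)$ then translation invariance gives
\[ A_2(L_p)=\sum_j\,[p,q_{j-1},q_{j+1}]. \]
We attribute the $j$th term to the edge $pq_j$. Let $pq$ be an edge of $\cald$, lying in the counterclockwise triangles $paq$ and $pqb$. It receives the term $[p,a,b]$ from $p$ and the term $[q,b,a]$ from $q$. Computing the signed area of the quadrilateral $paqb$ in two ways gives
\[ [p,a,b]+[q,b,a]=[p,a,q]+[p,q,b]. \]
So each edge receives the total area of its two triangles. Summing over edges counts each triangle three times.
\end{proof}

\section{Quadratic bounds for tethered polygons}\label{polygons}

Identify the plane with $\mathbb{C}$, so that $\det(z,z')=\operatorname{Im}(\bar zz')$. Given a cyclic sequence $Q=(q_j)$ of length $n$, put $\theta_k=2\pi k/n$ and expand $q_j=\sum_{k=0}^{n-1}\hat q_ke^{ij\theta_k}$. For a real function $w$ with $w(0)=0$, define
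\[ \Phi_w(Q)=n\sum_{k=0}^{n-1}w(\theta_k)\,|\hat q_k|^2. \]
By orthogonality of characters, $A_1=\Phi_w$ for $w(\theta)=\frac12\sin\theta$, and $A_2=\Phi_w$ for $w(\theta)=\frac12\sin2\theta$. All but one of the estimates in this section are instances of the following lemma.

\begin{lemma}\label{fourier}
Let $Q$ be a tethered $n$-gon, and let $a,t>0$ and $m\in\mathbb{N}$.
\begin{enumerate}
\item If for all $k\in\{1,\ldots,n-1\}$ the number
\[ \rho_k=w(\theta_k)\left(1-\frac{\cos^2(\theta_k/2)}{1+t\sin^2(m\theta_k/2)}\right)^{-1} \]
is at most $a$, then $\Phi_w(Q)\leq na(1+t/4)$.
\item If $w(\theta)\leq a\left(1-\dfrac{\cos^2(\theta/2)}{1+t}\right)$ for all $\theta$, then $\Phi_w(Q)\leq na(1+t/3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $v_j$ as in Definition \ref{tether}, with Fourier coefficients $\hat v_k$, and put $c_k=|\cos(\theta_k/2)|$. Since $|1+e^{i\theta_k}|=2c_k$, Parseval's identity gives
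\begin{align}\label{first}
1\geq\frac1{2n}\sum_j\left(|q_j-v_j|^2+|q_{j+1}-v_j|^2\right)\geq\sum_k\left(|\hat q_k|^2-2c_k|\hat q_k||\hat v_k|+|\hat v_k|^2\right).
\end{align}
With $s_k=\sin^2(m\theta_k/2)$, it also gives
\begin{align}\label{second}
\frac14\geq\frac1{4n}\sum_j|v_{j+m}-v_j|^2=\sum_ks_k|\hat v_k|^2.
\end{align}
Add $t$ times (\ref{second}) to (\ref{first}), and minimize each summand over $|\hat v_k|$. The result is
\[ 1+\frac t4\geq\sum_k\left(1-\frac{c_k^2}{1+ts_k}\right)|\hat q_k|^2. \]
The coefficient with $k=0$ vanishes, as does $w(\theta_0)$, and the other coefficients are positive. This proves (1).

For (2) we use Jung's theorem \cite{Jung}, that a planar set of diameter at most $1$ lies in a closed disk of radius $1/\sqrt3$. Translating does not change $\Phi_w(Q)$, so we may assume that $|v_j|^2\leq1/3$ for all $j$. Then $\sum_k|\hat v_k|^2\leq1/3$. Using this in place of (\ref{second}) proves (2).
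\end{proof}

In applying part (1) we will always take $m=\lfloor n/2\rfloor$. The largest $\rho_k$ will be $\rho_1$, and we control the others using
\begin{align}\label{crude}
\rho_k\leq\mu:=\max_{2\leq l<n}\frac{\max\{w(\theta_l),0\}}{\sin^2(\theta_l/2)}\qquad(2\leq k<n).
\end{align}

Our first application is to the average $S=\frac12(A_1+A_2)$, which is $\Phi_w$ for
\[ w(\theta)=\tfrac14(\sin\theta+\sin2\theta). \]
Including $A_2$ has two benefits. It makes the values of $S$ on regular polygons more strongly concave in $n$ near $n=6$, and it suppresses the mode $k=2$. Put
\[ \sigma_0=\frac{9\sqrt3\,(3+\sqrt5)}{16}=5.1013\ldots. \]

\begin{proposition}\label{S bound}
Every tethered $n$-gon $Q$ satisfies $S(Q)\leq\sigma_0+\frac75(n-6)$.
\end{proposition}

\begin{proof}
The case $n=6$ is the one that must be exact. Here $w(\theta_1)=\sqrt3/4$, the values $w(\theta_2)$, $w(\theta_3)$ and $w(\theta_4)$ are zero, and $w(\theta_5)<0$. Take $m=3$ and $t=(3\sqrt5-1)/4$. Then
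\[ \rho_1=\frac{\sqrt3\,(1+t)}{1+4t}=\frac{\sqrt3\,(\sqrt5+1)}{4\sqrt5}\qquad\text{and}\qquad 1+\frac t4=\frac{3\sqrt5\,(\sqrt5+1)}{16}. \]
Lemma \ref{fourier}(1) with $a=\rho_1$ gives $S(Q)\leq\frac{9\sqrt3}{32}(\sqrt5+1)^2=\sigma_0$.

For $n=3$ we have $S(Q)=0$, while the asserted bound is positive. For $n=4$, $5$ and $7$ we apply Lemma \ref{fourier}(1) with $t=3/2$ and with $a$ as in the following table. In each row $a\geq\rho_1$ by direct evaluation, and $a$ exceeds the quantity $\mu$ of (\ref{crude}). The last column is rounded down, and the other entries are rounded up.
\[
\begin{array}{c|c|c|c|c}
n & a\ (\geq\rho_1) & \mu & \frac{11}{8}na & \sigma_0+\frac75(n-6)\\ \hline
4 & 0.313 & 0 & 1.73 & 2.30\\
5 & 0.533 & 0.101 & 3.67 & 3.70\\
7 & 0.661 & 0.222 & 6.37 & 6.50
\end{array}
\]

For $n\geq8$ we apply Lemma \ref{fourier}(2) with $t=3/2$ and $a=21/32$. Writing $x=\cos\theta$, its hypothesis reads $(1+2x)\sin\theta\leq\frac{21}{40}(4-x)$. To verify this, note that
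\[ (1+2x)\sin\theta\leq\frac12\left(3\sin^2\theta+\frac{(1+2x)^2}{3}\right)=\frac{10+4x-5x^2}{6}\leq\frac{21}{40}(4-x). \]
The last inequality is equivalent to $100x^2-143x+52\geq0$, and this quadratic has negative discriminant. Hence $S(Q)\leq\frac{63}{64}n$, which is at most $5.1+\frac75(n-6)$ for $n\geq8$.
\end{proof}

For crowded centers we will need a bound on area alone, with a prescribed slope. Put
\[ \lambda=\frac{3\sqrt3}{4}=1.2990\ldots,\qquad \sigma_1=\frac{4+\sqrt7}{2}+2\lambda=5.9209\ldots. \]

\begin{proposition}\label{area bound}
A simple tethered $n$-gon has area at most $\sigma_1+\lambda(n-6)$.
\end{proposition}

\begin{proof}
Orient the polygon counterclockwise and take $w(\theta)=\frac12\sin\theta$. For $n=4$, only $w(\theta_1)$ is positive. With $m=2$ and $t=(\sqrt7-1)/2$ we have
\[ \rho_1=\frac{\sqrt7+1}{2\sqrt7}\qquad\text{and}\qquad 1+\frac t4=\frac{\sqrt7\,(\sqrt7+1)}{8}. \]
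So Lemma \ref{fourier}(1) bounds the area by $(4+\sqrt7)/2=\sigma_1-2\lambda$.

For $n=3$, $5$ and $6$ we use $t=1$ and the following table, with the same conventions as before.
\[
\begin{array}{c|c|c|c|c}
n & a\ (\geq\rho_1) & \mu & \frac54na & \sigma_1+\lambda(n-6)\\ \hline
3 & 0.506 & 0 & 1.90 & 2.02\\
5 & 0.725 & 0.325 & 4.54 & 4.62\\
6 & 0.693 & 0.578 & 5.20 & 5.92
\end{array}
\]

Finally, a tethered polygon has diameter at most $3$. By the isodiametric inequality its area is at most $9\pi/4<7.07$. This is less than $\sigma_1+\lambda$, which settles the cases $n\geq7$.
\end{proof}

\section{The sharp bound}\label{sharpness}

We begin with the packings of \cite{FKK} that give rise to the constant $\delta_0$.

\begin{example}\label{lattice}
Put $s_0=(\sqrt3+\sqrt{15})/4=1.4012\ldots$, and let $X$ be the triangular lattice with side length $s$, where $1.2<s<s_0$. We claim that $X$ is $2$-saturated.

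A lattice triangle has circumradius $s/\sqrt3<1$, so $F_0$ lies in the union of the six lattice triangles at the origin. Let $0ab$ be one of these, and let $c$ be the midpoint of $ab$. Let $e$ and $v$ be the points at distance $1$ from $a$ on the segments $0a$ and $0c$, respectively. Apart from $e$ and $v$, the quadrilateral $eacv$ lies in the doubled disk about $a$. So the part of $F_0$ in the triangle $0ac$ lies in the triangle $0ev$. We have $|e|=s-1<1/2$ and
\[ |v|=\frac{\sqrt3}{2}s-\sqrt{1-\frac{s^2}{4}}. \]
This increases with $s$ and equals $1/2$ at $s=s_0$. By symmetry, $F_0$ therefore lies in the open disk of radius $1/2$ about the origin. The claim follows from Lemma \ref{free}.

Among any four points of $X$, some two are at distance at least $\sqrt3\,s>2$. So no center is crowded. The density of $X$ is $\pi/(2\sqrt3\,s^2)$, which tends to $\delta_0$ as $s\to s_0$.
\end{example}

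\begin{theorem}\label{sharp}\Sharp\end{theorem}

\begin{proof}
If $p$ is not crowded then by Lemma \ref{witness} and Proposition \ref{S bound},
\[ S(L_p)\leq\sigma_0+\tfrac75(n_p-6). \]
For arbitrary $p$, the vertices of $L_p$ lie within distance $2$ of $p$ and $n_p\leq11$. So there is an absolute constant $C$ such that the inequality above holds for crowded $p$ after adding $C$ to its right side.

Sum over $p\in X\cap B_R$. By Lemma \ref{means} and the hypothesis on crowded centers,
\[ 3\pi R^2+O(R)\leq\sigma_0\cdot\#(X\cap B_R)+o(R^2). \]
The lower density of $X$ is thus at least $3\pi/(4\sigma_0)=\delta_0$. Example \ref{lattice} shows that this is sharp.
\end{proof}

\section{Crowded centers}\label{crowding}

When $p$ is crowded, the star of $p$ may contain small triangles of $\cald_p$, and $L_p$ need not be tethered. In this section we show that the large triangles still form a single tethered polygon, and we estimate the small ones separately.

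We will use twice the fact that each point $y$ of a triangle with circumradius $r$ is within distance $r$ of a vertex. Indeed, if $y$ has barycentric coordinates $t_i$ with respect to the vertices $a_i$, and $o$ is the circumcenter, then $\sum t_i|y-a_i|^2=r^2-|y-o|^2$.

\begin{lemma}\label{neck}
Suppose that $|z-z'|<1$. Let $T$ be a triangle whose sides have length at least $1$ and whose vertices are at distance at least $1$ from both $z$ and $z'$. Then each vertex of $T$ is at distance greater than $\sqrt3/2$ from the segment $zz'$. If $T$ meets this segment, its circumradius is at least $1$.
\end{lemma}

\begin{proof}
For a vertex $a$ and a point $y=(1-t)z+tz'$ of the segment,
\[ |a-y|^2=(1-t)|a-z|^2+t|a-z'|^2-t(1-t)|z-z'|^2>3/4. \]
This proves the first assertion.

Now suppose that $T$ meets the segment and has circumradius $r<1$. Then neither $z$ nor $z'$ lies in $T$. Since the segment misses the vertices, it crosses two different sides. Label the vertices so that, starting from $z$, it enters $T$ through $ab$ and leaves through $ac$. Write $\alpha$, $\beta$ and $\gamma$ for the angles of $T$ at $a$, $b$ and $c$.

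By the first assertion, $d=|a-b|$ exceeds $\sqrt3$, and $d<2$ since $r<1$. Thus $h=\sqrt{1-d^2/4}$ lies in $(0,1/2)$. Choose coordinates with $a=(0,0)$, $b=(d,0)$ and $z=(x,y)$, where $y>0$. The point where the segment crosses $ab$ is closer to $z$ than $a$ and $b$ are, so $0<x<d$.

We claim that $y\geq2hx/d$. If $x\leq d/2$ then $y\geq\sqrt{1-x^2}\geq h$, which suffices. If $x\geq d/2$ then $y\geq\sqrt{1-(d-x)^2}$. The right side is concave in $x$, and takes the values $h$ at $x=d/2$ and $1>2h$ at $x=d$. This proves the claim.

Since $d=2r\sin\gamma<2\sin\gamma$, the claim gives
\[ \angle zab\geq\arccos(d/2)\geq\arccos(\sin\gamma)\geq\pi/2-\gamma. \]
In the same way $\angle caz'\geq\pi/2-\beta$. The segment $zz'$ meets the rays $az$, $ab$, $ac$ and $az'$ in that order, so
\[ \angle zaz'=\angle zab+\alpha+\angle caz'\geq\alpha+\pi-\beta-\gamma=2\alpha. \]
But $\sin\alpha=|b-c|/(2r)>1/2$, so $\angle zaz'>\pi/3$. As $|z-a|\geq1$ and $|z'-a|\geq1$, the law of cosines gives $|z-z'|\geq1$. This is a contradiction.
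\end{proof}

The next proof passes from a triangle that does not contain its circumcenter to its neighbor across the longest side. This step is borrowed from DeBlois' construction of the centered dual decomposition \cite{DeBlois}.

\begin{lemma}\label{core}
For each center $p$ of a $2$-saturated packing, the union of the large triangles of $\cald_p$ is a simple tethered polygon.
\end{lemma}

\begin{proof}
A triangle of $\cald_p$ that contains $p$ is large, since its vertices are at distance at least $1$ from $p$. So large triangles exist. They all lie in the star of $p$, and the dual graph of the triangulation of the star is a finite tree. We will show that the large triangles span a subtree. Their union is then a simple polygon, each side of which lies between a large and a small triangle, and Lemma \ref{witness} applies.

Suppose that a large triangle $T$ does not contain its circumcenter $o$. Then the line through its longest side $ab$ strictly separates $o$ from the interior of $T$. Let $T'$ be the other triangle of $\cald_p$ with side $ab$. The third vertex of $T'$ is not inside the circumdisk of $T$. So the circumcenter of $T'$ lies on the same side of $ab$ as $o$, and at least as far from it. Hence $T'$ is large, and if the step can be repeated from $T'$ it does not return across $ab$. Since the tree is finite, $T$ is joined through large triangles to a large triangle that contains its circumcenter.

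It remains to join any two large triangles that contain their circumcenters $z$ and $z'$. These points lie in $F_p$, so $|z-z'|<1$ by Lemma \ref{free}. By Lemma \ref{neck}, the segment $zz'$ misses the vertices of $\cald_p$, and each triangle that it meets is large. These triangles supply the required path.
\end{proof}

\begin{theorem}\label{general}\General\end{theorem}

\begin{proof}
Let $X$ be $2$-saturated and let $p\in X$. Suppose that the polygon of Lemma \ref{core} has $k$ sides. It consists of $k-2$ triangles, so the star of $p$ contains exactly $n_p-k$ small triangles. Each of these has circumradius less than $1$, and hence area less than $3\sqrt3/4=\lambda$. By Proposition \ref{area bound},
\[ A_1(L_p)\leq\sigma_1+\lambda(k-6)+\lambda(n_p-k)=\sigma_1+\lambda(n_p-6). \]
Summing over $p\in X\cap B_R$ and applying Lemma \ref{means} gives
\[ 3\pi R^2\leq\sigma_1\cdot\#(X\cap B_R)+O(R). \]
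So the lower density is at least $3\pi/(4\sigma_1)$, which is the stated value.
\end{proof}

\end{document}
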